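\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Commutators in soluble groups]{Products of commutators in finitely generated soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated group having an abelian-by-nilpotent normal subgroup $N$ such that $G/N$ is virtually metanilpotent and has finite torsion-free rank. We prove that $G$ has finite commutator width.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and write $[x,y]=x^{-1}y^{-1}xy$ for $x,y\in G$. One would like to know how far the commutator subgroup $G'$ is controlled by the set of commutators. For profinite groups the control is strong. For instance, Acciarri and Shumyatsky showed that if countably many procyclic subgroups suffice to cover the commutators of a profinite group, then its commutator subgroup is finite-by-procyclic \cite{AS}. The most direct measure of such control is the commutator width. We say that $G$ has \emph{finite commutator width} if, for some $m$, each element of $G'$ is a product of $m$ commutators. Every finitely generated profinite group has this property. This was proved by Hartley for prosoluble groups of finite Fitting length \cite{Har}, by Segal for all prosoluble groups \cite{Seg1}, and by Nikolov and Segal in general \cite{NS}.

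Much less is known about abstract groups. Nonabelian free groups have infinite commutator width. Problem 4.34 of the Kourovka Notebook \cite{Kou} asks whether every finitely generated soluble group has finite commutator width (see also \cite{BGSVW}). Stroud proved this for abelian-by-nilpotent groups (see \cite[Chapter 2]{Seg2}) and Rhemtulla for groups of derived length three \cite{Rhe}. The answer is also positive for soluble groups with the maximal condition on normal subgroups \cite{Akh}.

The problem reduces to the following situation: $N$ is a normal subgroup of $G$ such that $N'$ is central in $G$, and the elements of $N'$ have to be written as products of boundedly many commutators. This is easy if $N/N'$ is a finitely generated $G$-module, and that case suffices for the three results just quoted. But $N/N'$ can be infinitely generated when $G/N$ is not finitely presented, for example when $G/N$ is the lamplighter group $C_2\wr\mathbb Z$. Here we deal with modules of this kind and obtain the following theorem.

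\begin{theorem}\label{mainth}
Let $G$ be a finitely generated group with an abelian-by-nilpotent normal subgroup $N$. If $G/N$ is virtually metanilpotent and has finite torsion-free rank, then $G$ has finite commutator width.
\end{theorem}

A group has \emph{finite torsion-free rank} if it has a finite subnormal series in which each factor is periodic or infinite cyclic. It has \emph{finite rank} if, for some $\rho$, all its finitely generated subgroups can be generated by $\rho$ elements.

Theorem \ref{mainth} puts no restriction on the derived length of $G$, on the rank of $N$, or on the number of normal generators of $N$. It applies in particular to all finitely generated soluble groups of finite torsion-free rank and Fitting length at most three. We deduce it from a more precise statement.

\begin{theorem}\label{seriesth}
Let $G$ be a finitely generated group with an abelian-by-nilpotent normal subgroup $N$. Suppose that $G/N$ has a finite series of normal subgroups in which every factor $B$ is abelian and satisfies one of the following conditions:
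\begin{itemize}
\item[(i)] $B$ has finite rank;
\item[(ii)] $B$ is periodic and has no elements of order two;
\item[(iii)] $B$ is a $2$-group, and some term $\gamma_n(G)$ of the lower central series acts on $B$ with finite orbits.
\end{itemize}
Then $G$ has finite commutator width.
\end{theorem}

For example, $G/N$ can be the restricted wreath product of any finite soluble group by any finitely generated nilpotent group. So Theorem \ref{seriesth} does not bound the Fitting length either. The estimate given by the proof depends only on the number of generators of $G$, a number $c$ for which $\gamma_c(N)$ is abelian, the length of the series, the ranks in (i) and the numbers $n$ in (iii). It does not involve the exponents of the periodic factors.

These results fall short of a full solution of Problem 4.34. Our method does not handle factors $B$ of infinite torsion-free rank, nor $2$-groups $B$ on which $G$ acts arbitrarily. Remark \ref{limits} shows exactly where it stops.

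Section 2 collects elementary reductions and a lemma on finite subsets of nilpotent groups. In Section 3 we write a commutator of two elements of $N$ as a product of commutators involving fixed generators of $G$, up to a quadratic error. The idea of regarding such a product as a quadratic map is taken from the work on finite groups \cite{Seg1,NS}, and the formula used is a class-two version of Fox's free differential calculus \cite{Fox}. In finite groups the resulting quadratic equations are solved by counting, which is not possible here. Section 4 contains the substitute: the errors are sorted into boundedly many classes in such a way that successive corrections stop after finitely many steps. The theorems are proved in Section 5.

\section{Preliminaries}

We write $x^y=y^{-1}xy$. A subgroup $L$ of $G$ will be called \emph{bounded} if there is a number $m$ such that each element of $L$ is a product of $m$ commutators of elements of $G$. If $L$ is a bounded normal subgroup and $G/L$ has finite commutator width, then so does $G$. Hence we are always free to factor out a bounded normal subgroup.

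The first lemma is well known (see \cite{Rhe}).

\begin{lemma}\label{abelian}
Let $A$ be an abelian normal subgroup of $G=\langle x_1,\dots,x_k\rangle$. Each element of $[A,G]$ has the form $[a_1,x_1]\cdots[a_k,x_k]$ with $a_i\in A$. In particular, $[A,G]$ is bounded.
\end{lemma}
\begin{proof}
The maps $a\mapsto[a,x_i]$ are endomorphisms of $A$, so the elements of the stated form make up a subgroup $P$ of $A$. It contains $[a,x_i]$ and $[a,x_i^{-1}]$ for all $a\in A$ and all $i$. Therefore $P$ is normal in $G$ and $A/P$ is central in $G/P$. Thus $P=[A,G]$.
\end{proof}

\begin{lemma}\label{classtwo}
Let $N$ be an abelian-by-nilpotent normal subgroup of a finitely generated group $G$. Then $G$ has a bounded normal subgroup $L$ such that $[N',G]\leq L\leq N$.
\end{lemma}
\begin{proof}
Some term $A$ of the lower central series of $N$ is abelian. Factoring out $[A,G]$, which is bounded by Lemma \ref{abelian}, we may assume that $N$ is nilpotent, say of class $c$. If $c\geq3$, then $\gamma_{c-1}(N)$ is abelian, and factoring out $[\gamma_{c-1}(N),G]$ lowers the class. After finitely many steps $N'$ is abelian, and we factor out $[N',G]$.
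\end{proof}

\begin{lemma}\label{index}
Let $G$ be a finitely generated group with a normal subgroup $G_1$ of finite index. If $G_1$ has finite commutator width, then so does $G$.
\end{lemma}
\begin{proof}
The normal subgroup $G_1'$ is bounded, so we may assume that $G_1$ is abelian. By Lemma \ref{abelian} we may further assume that $G_1$ is central. Then $G'$ is finite by Schur's theorem \cite[10.1.4]{Rob}.
\end{proof}

The point of the next lemma is that the number $d$ does not depend on $E$.

\begin{lemma}\label{classes}
Let $Q$ be a finitely generated nilpotent group. There is a number $d$ with the following property. Every finite subset $E$ of $Q$ is contained in a finite set $X$ which can be partitioned into $d$ subsets $X_1,\dots,X_d$, possibly empty, such that
$$X_j\,E\,X_j^{-1}\subseteq X\qquad\text{for } j=1,\dots,d.$$
\end{lemma}
\begin{proof}
The group $Q$ has a central series with cyclic factors, say of length $l$. We show by induction on $l$ that $d=4^l$ works. The case $l=0$ is trivial. Note that the sets $X_j$ need not be constructed disjoint, since they can be shrunk afterwards without changing their union.

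Let $\langle t\rangle$ be the lowest term of the series and use bars for images in $Q/\langle t\rangle$. By induction there are finite subsets $Y_1,\dots,Y_{d/4}$ of $\overline Q$, with union $Y$, such that $\overline E\subseteq Y$ and $Y_j\overline EY_j^{-1}\subseteq Y$. Choose one preimage in $Q$ for each element of $Y$. Let $T$ be the set of these preimages and $T_j$ the part of $T$ lying over $Y_j$. There is a positive integer $a$ such that the finite sets $E$ and $T_jET_j^{-1}$ are all contained in
$$\{yt^i\mid y\in T,\ |i|\leq a\}.$$
Put $X=\{yt^i\mid y\in T,\ |i|\leq 2a\}$. Cover the interval $[-2a,2a]$ by four intervals $J$ of length $a$. Then $X$ is the union of the $d$ sets
$$X_{j,J}=\{yt^i\mid y\in T_j,\ i\in J\}.$$
Let $y,y'\in T_j$, let $i,i'\in J$ and let $e\in E$. As $t$ is central,
$$(yt^i)\,e\,(y't^{i'})^{-1}=(ye{y'}^{-1})\,t^{i-i'}.$$
Since $|i-i'|\leq a$, this element lies in $X$.
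\end{proof}

\section{On normal subgroups of class two}

Throughout this section and the next one we use the following notation. The group $G$ is generated by a set $\{x_1,\dots,x_k\}$ that is closed under taking inverses, and $N$ is a normal subgroup such that $Z=N'$ is central in $G$. Put
$$K=G/N,\qquad R=\mathbb ZK,\qquad M=N/N'.$$
We regard $M$ as a right $R$-module, written additively, and we denote an element of $G$ or $N$ and its image in $K$ or $M$ by the same letter. Additive notation is also used in formulae all of whose terms belong to $Z$.

Since $Z$ is central, the element $[u,g]\in N$ is well defined for $u\in M$ and $g\in G$. Its image in $M$ is $u(g-1)$. Commutation in $N$ induces an alternating biadditive map
$$M\times M\longrightarrow Z,\qquad (u,v)\longmapsto\langle u,v\rangle=[u,v].$$
Its values generate $Z$, and $\langle ug,vg\rangle=\langle u,v\rangle$ for $g\in K$. If $\theta\mapsto\theta^*$ is the anti-automorphism of $R$ that inverts the elements of $K$, then
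\begin{equation}\label{adjoint}
\langle u,v\theta\rangle=\langle u\theta^*,v\rangle\qquad(u,v\in M,\ \theta\in R).
\end{equation}

For $\mathbf u=(u_1,\dots,u_k)$ and $\mathbf v=(v_1,\dots,v_k)$ in $M^k$ define
\begin{align*}
\Phi(\mathbf u)&=[u_1,x_1][u_2,x_2]\cdots[u_k,x_k],\\
\beta(\mathbf u,\mathbf v)&=\sum_{i}\langle u_i(x_i-1),v_i\rangle-\sum_{j<i}\langle u_i(x_i-1),v_j(x_j-1)\rangle .
\end{align*}
Thus $\Phi(\mathbf u)\in N$ is a product of $k$ commutators, and $\beta$ is a biadditive map with values in $Z$.

If $u\in M$ and $D=(\delta_1,\dots,\delta_k)\in R^k$, we write $uD=(u\delta_1,\dots,u\delta_k)$. By \eqref{adjoint}, for any $D,D'\in R^k$ there is an element $\lambda(D,D')\in R$ such that
\begin{equation}\label{lambda}
\beta(uD,vD')=\langle u\lambda(D,D'),v\rangle\qquad\text{for all }u,v\in M.
\end{equation}

\begin{lemma}\label{quadratic}
For all $\mathbf u,\mathbf v\in M^k$ we have $\Phi(\mathbf u+\mathbf v)=\Phi(\mathbf u)\Phi(\mathbf v)\beta(\mathbf u,\mathbf v)$.
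\end{lemma}
\begin{proof}
Put $a_i=[u_i,x_i]$ and $b_i=[v_i,x_i]$. The identity $[uv,x]=[u,x]^v[v,x]$ shows that the $i$th factor of $\Phi(\mathbf u+\mathbf v)$ is $a_ib_i\langle u_i(x_i-1),v_i\rangle$. In the product $a_1b_1\cdots a_kb_k$ we move each $a_i$ to the left of all $b_j$ with $j<i$. Each interchange contributes the central factor $[b_j,a_i]$, which is the inverse of $\langle u_i(x_i-1),v_j(x_j-1)\rangle$.
\end{proof}

\begin{lemma}\label{fox}
For each $g\in G$ there exist $D_g\in R^k$ and $\mu_g\in R$ such that
$$\Phi(uD_g)=[u,g]\,\langle u\mu_g,u\rangle\qquad\text{for all }u\in M.$$
\end{lemma}
\begin{proof}
For $g=x_i$ take the $i$th standard basis vector and $\mu_g=0$. Every element of $G$ is a product of generators, so it is enough to show that if the statement holds for $g$ and $h$, then it holds for $gh$. Put $D_{gh}=D_g+gD_h$. By Lemma \ref{quadratic},
$$\Phi(uD_{gh})=[u,g][ug,h]\cdot\langle u\mu_g,u\rangle\,\langle ug\mu_h,ug\rangle\,\beta(uD_g,ugD_h).$$
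The identity $[y,gh]=[y,g][y^g,h]$ gives $[u,g][ug,h]=[u,gh]$. In view of \eqref{adjoint} and \eqref{lambda} we can take $\mu_{gh}=\mu_g+g\mu_hg^{-1}+\lambda(D_g,gD_h)$.
\end{proof}

We fix a choice of $D_g$ and $\mu_g$ for every $g\in G$. Call $\mathbf u\in M^k$ a \emph{cycle} if $\sum_iu_i(x_i-1)=0$ or, equivalently, if $\Phi(\mathbf u)\in Z$. The cycles form a subgroup of $M^k$. For cycles $\mathbf u$ and $\mathbf v$ Lemma \ref{quadratic} reads
\begin{equation}\label{sum}
\Phi(\mathbf u+\mathbf v)=\Phi(\mathbf u)+\Phi(\mathbf v)+\beta(\mathbf u,\mathbf v).
\end{equation}
If $r\in N$ and $u\in M$, then Lemma \ref{fox} shows that $uD_r$ is a cycle and
\begin{equation}\label{relator}
\Phi(uD_r)=\langle u,r\rangle+\langle u\mu_r,u\rangle.
\end{equation}

\begin{lemma}\label{twice}
The subgroup $2Z$ is bounded.
\end{lemma}
\begin{proof}
By \eqref{sum}, the map $\Psi(\mathbf u)=\Phi(\mathbf u)-\Phi(-\mathbf u)$ is a homomorphism from the group of cycles to $Z$. By \eqref{relator}, $\Psi(uD_r)=2\langle u,r\rangle$. So the image of $\Psi$ contains $2Z$. Each value of $\Psi$ is a product of $2k$ commutators.
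\end{proof}

\section{On abelian normal sections}

We keep the notation of Section 3 and assume in addition that $2Z=0$. Let $B$ be an abelian normal subgroup of $K$. Denote by $Z_B$ the subgroup of $Z$ consisting of the finite sums
\begin{equation}\label{element}
z=\sum_{a}\langle s_a(b_a-1),r_a\rangle,\qquad\text{where } r_a,s_a\in N\text{ and } b_a\in B.
\end{equation}
The aim of this section is to show that $Z_B$ is bounded under each of the three conditions in Theorem \ref{seriesth}. The first two are handled by lifting a large part of $B$ to a subgroup.

\begin{proposition}\label{lifting}
If $B$ has finite rank, or if $B$ is periodic and has no elements of order two, then $Z_B$ is bounded.
\end{proposition}
\begin{proof}
Let $z$ be as in \eqref{element}. Write each $s_a$ as a product of the generators $x_i$. Let $B_1$ be the subgroup generated by all the elements $b_a^{\,w}$, where $w$ is an initial segment (possibly empty) of the product chosen for $s_a$. Put $B_2=\langle B_1,B_1^{x_1},\dots,B_1^{x_k}\rangle$. Both subgroups are finitely generated.

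\begin{claim}\label{section}
There is a number $m$, independent of $z$, for which one can find an $m$-generator submodule $M_0$ of $M$ with the following property. If $N_0$ is the preimage of $M_0+2M$ in $N$, then the inclusion $B_2\to G/N$ lifts to a homomorphism $\sigma\colon B_2\to G/N_0$ such that
\begin{equation}\label{equivariant}
\sigma(b)^{x_i}=\sigma(b^{x_i})\qquad\text{for all }b\in B_1\text{ and } i=1,\dots,k.
\end{equation}
\end{claim}

Suppose first that $B$ has rank at most $\rho$. The abelian group $B_2$ has a presentation with $\rho$ generators and at most $\rho^2$ relators. Lift the generators to $G$. The values of the relators lie in $N$, and we put them into $M_0$. This yields $\sigma$. For fixed $i$, both sides of \eqref{equivariant} are homomorphisms on $B_1$, and they agree modulo $N$. Since $B_1$ has $\rho$ generators, we can enforce \eqref{equivariant} by putting $k\rho$ further elements into $M_0$. So $m=\rho^2+k\rho$ suffices.

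In the other case $B_2$ is finite of odd order. Put $V=M/2M=N/N'N^2$. The first and second cohomology groups of a finite group of odd order with coefficients in $V$ are trivial. The vanishing of the second gives a lifting $\sigma\colon B_2\to G/N'N^2$. The vanishing of the first shows that the two sides of \eqref{equivariant}, regarded as homomorphisms on $B_1$, differ by conjugation by some $v_i\in V$. Let $M_0$ be generated by preimages of $v_1,\dots,v_k$. So $m=k$ suffices, and the claim is proved.

Applying \eqref{equivariant} to the successive letters of $s_a$, we obtain
$$\sigma(b_a)^{s_a}=\sigma(b_a^{\,s_a})=\sigma(b_a),$$
the last equality because $s_a\in N$. So $s_a$ commutes modulo $N_0$ with a preimage of $b_a$. This means that $s_a(b_a-1)\in M_0+2M$ for every $a$. Let $u_1,\dots,u_m$ generate the module $M_0$. Using \eqref{adjoint} and the equality $2Z=0$, we can collect the terms in \eqref{element} and write
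$$z=\langle u_1,w_1\rangle+\dots+\langle u_m,w_m\rangle$$
for some $w_1,\dots,w_m\in M$. Hence $z$ is a product of $m$ commutators.
\end{proof}

Neither lifting argument applies to a $2$-group of infinite rank. In that case we use the map $\Phi$.

\begin{proposition}\label{twogroup}
Suppose that $B$ is a $2$-group and that $K$ has a normal subgroup $H$ such that $K/H$ is nilpotent and $H$ acts on $B$ with finite orbits. Then $Z_B$ is bounded.
\end{proposition}
\begin{proof}
Put $Q=K/H$ and write $\overline g$ for the image in $Q$ of $g\in K$. Let $d$ be the number provided by Lemma \ref{classes}. Let $z$ be as in \eqref{element}. We will show that $z$ is a sum of $d$ values of $\Phi$, and hence a product of $dk$ commutators.

Let $S$ be the finite set consisting of all the $r_a$ and $s_a$. For $r,r'\in S$ put $\lambda_{r,r'}=\lambda(D_r,D_{r'})$. Choose a finite subset $E$ of $Q$ that contains $1$ and the images of the supports of all the elements $\mu_r$ and $\lambda_{r,r'}$ with $r,r'\in S$. Let $X=X_1\cup\dots\cup X_d$ be as in Lemma \ref{classes}.

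Let $B_0$ be the subgroup generated by the $H$-conjugates of the elements $b_a$. It is finite and normalized by $H$. Therefore, for $h\in K$, the subgroup $hB_0h^{-1}$ depends only on $\overline h$. It follows that
$$B_1=\langle\, hB_0h^{-1}\mid h\in K,\ \overline h\in X\,\rangle$$
is a finite $2$-group. For $i=0,1$ let $I_i$ be the ideal of the commutative ring $\mathbb ZB$ generated by the elements $b-1$ with $b\in B_i$. Then
\begin{equation}\label{ideals}
I_0^*=I_0,\qquad\text{and}\qquad hI_0h^{-1}\subseteq I_1\ \text{ whenever }\overline h\in X.
\end{equation}

A \emph{term} is a quadruple $\tau=(s,\pi,g,r)$, where
$$s,r\in S,\qquad \pi\in I_0,\qquad g\in K,\qquad\overline g\in X.$$
We say that $\tau$ has \emph{class} $j$ if $\overline g\in X_j$, and that $\tau$ has \emph{level} $n$ if $\pi\in I_0I_1^{\,n}$. With $\tau$ we associate an element of $Z$ and a cycle, namely
$$|\tau|=\langle s\pi g,r\rangle\qquad\text{and}\qquad\mathbf c(\tau)=s\pi gD_r.$$
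Let $Z_n$ be the set of finite sums of elements $|\tau|$, where $\tau$ has level $n$. This is a subgroup of $Z$, because $2Z=0$. Since $1\in X$, we have $z\in Z_0$. Let $C_j$ be the set of finite sums of cycles $\mathbf c(\tau)$, where $\tau$ has class $j$. In both definitions the empty sum is allowed.

\begin{claim}\label{product}
Let $\tau=(s,\pi,g,r)$ and $\tau'=(s',\pi',g',r')$ be terms of the same class, and let $\tau$ have level $n$. If the support of $\nu\in R$ is mapped into $E$, then
$$\langle s\pi g\nu,\ s'\pi'g'\rangle\in Z_{n+1}.$$
\end{claim}

By additivity we may assume that $\nu=e$, where $e\in K$ and $\overline e\in E$. Put $h=ge{g'}^{-1}$. As $\overline g$ and $\overline{g'}$ lie in the same set $X_j$, we have $\overline h\in X$. By \eqref{adjoint},
$$\langle s\pi ge,\ s'\pi'g'\rangle=\langle s\pi h(\pi')^*,\ s'\rangle=\langle s\pi''h,\ s'\rangle,$$
where $\pi''=\pi\cdot h(\pi')^*h^{-1}$. It follows from \eqref{ideals} that $\pi''\in I_0I_1^{\,n+1}$. Thus $(s,\pi'',h,s')$ is a term of level $n+1$, and the claim follows.

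\begin{claim}\label{absorb}
If $\tau$ is a term of class $j$ and level $n$, and $\mathbf u\in C_j$, then
$$|\tau|+\Phi(\mathbf u)\equiv\Phi(\mathbf c(\tau)+\mathbf u)\pmod{Z_{n+1}}.$$
\end{claim}

Let $\tau=(s,\pi,g,r)$. By \eqref{sum} and \eqref{relator},
$$\Phi(\mathbf c(\tau)+\mathbf u)=|\tau|+\Phi(\mathbf u)+\langle s\pi g\mu_r,\ s\pi g\rangle+\beta(\mathbf c(\tau),\mathbf u).$$
The third summand lies in $Z_{n+1}$ by Claim \ref{product}, applied with $\tau'=\tau$. By \eqref{lambda}, the fourth summand is a sum of elements
$$\beta(\mathbf c(\tau),\mathbf c(\tau'))=\langle s\pi g\lambda_{r,r'},\ s'\pi'g'\rangle,$$
where $\tau'=(s',\pi',g',r')$ has class $j$. These too lie in $Z_{n+1}$ by Claim \ref{product}. This proves Claim \ref{absorb}.

\begin{claim}\label{approx}
For every $n\geq0$ there are $\mathbf u_1\in C_1,\dots,\mathbf u_d\in C_d$ such that
$$z\equiv\Phi(\mathbf u_1)+\dots+\Phi(\mathbf u_d)\pmod{Z_n}.$$
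\end{claim}

For $n=0$ take $\mathbf u_j=0$ for all $j$. Assume that the claim holds for $n$, so that
$$z=\Phi(\mathbf u_1)+\dots+\Phi(\mathbf u_d)+|\tau_1|+\dots+|\tau_l|$$
for some terms $\tau_1,\dots,\tau_l$ of level $n$. Let $\tau_1$ have class $j$. Delete the summand $|\tau_1|$ and replace $\mathbf u_j$ by $\mathbf c(\tau_1)+\mathbf u_j$, which again belongs to $C_j$. By Claim \ref{absorb}, the right-hand side is unchanged modulo $Z_{n+1}$. Treating $\tau_2,\dots,\tau_l$ in turn in the same way, we obtain the claim for $n+1$.

Finally, since $B_1$ is a finite $2$-group, the augmentation ideal of $\mathbb F_2B_1$ is nilpotent. Hence $I_1^{\,n}\subseteq2\mathbb ZB$ for some $n$. For this $n$ we have $Z_n\subseteq 2Z=0$, and Claim \ref{approx} gives $z=\Phi(\mathbf u_1)+\dots+\Phi(\mathbf u_d)$, as desired.
\end{proof}

\begin{rem}\label{limits}
The number of corrections made in Claim \ref{approx} depends on $z$, but all of them are absorbed by the same $d$ values of $\Phi$. Two facts make the process stop. One is the inclusion $I_1^{\,n}\subseteq2\mathbb ZB$, which fails if $B_1$ has an element of infinite order. The other is the existence of the finite set $X$, which fails already when $Q$ is the infinite dihedral group. Indeed, let $e$ be an involution inverting an element $t$ of infinite order, and let $E=\{e,te\}$. Then $t^ie\in X$ forces $(t^ie)e(t^ie)^{-1}=t^{2i}e\in X$, so $X$ is infinite.
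\end{rem}

\section{Main result}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{seriesth}]
We use induction on the length of the given series. Factoring out a bounded normal subgroup contained in $N$ does not affect the hypotheses. So, by Lemma \ref{classtwo}, we may assume that $N'$ is central in $G$, and we adopt the notation of Section 3.

If the series has length zero, then $G=N$ has class at most two. Commutation is then bilinear, so each element of $G'$ has the form $[g_1,x_1]\cdots[g_k,x_k]$, and we are done.

Otherwise let $B=C/N$ be the lowest factor of the series. By Lemma \ref{twice} we may assume that $2Z=0$. The central subgroup $Z_B$ is bounded. In cases (i) and (ii) this is Proposition \ref{lifting}, and in case (iii) it is Proposition \ref{twogroup} with $H=\gamma_n(K)$. Thus we may assume that $Z_B=0$.

Now every commutator $[s,y]$ with $s\in N$ and $y\in C$ is central in $N$. In particular, the normal subgroup $A=[N,C]$ is abelian. Moreover $C/A$ is nilpotent, because $N/A$ is central in $C/A$ and $C/N$ is abelian. Therefore $C$ is an abelian-by-nilpotent normal subgroup of $G$. The group $G/C$ has a shorter series of the required kind, and the theorem follows by induction.
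\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
Choose a normal subgroup $G_1$ of finite index in $G$ such that $N\leq G_1$ and $G_1/N$ is metanilpotent. The group $G_1$ is finitely generated, so by Lemma \ref{index} we may assume that $G=G_1$. Put $K=G/N$ and choose $n$ such that $H=\gamma_n(K)$ is nilpotent.

The factors of the lower central series of $K/H$ are finitely generated abelian groups, so they satisfy condition (i) of Theorem \ref{seriesth}. Let $U$ be a factor of the lower central series of $H$. It is an abelian group of finite torsion-free rank, and $H$ acts trivially on it. Let $T$ be the torsion subgroup of $U$, and let $T_2$ be the $2$-component of $T$. Both subgroups are $K$-invariant. The group $T_2$ satisfies (iii) and $T/T_2$ satisfies (ii). The group $U/T$ embeds in a finite-dimensional rational vector space, so it satisfies (i). Hence $K$ has a series as in Theorem \ref{seriesth}, and $G$ has finite commutator width.
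\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} C. Acciarri and P. Shumyatsky, \emph{Commutators and commutator subgroups in profinite groups}, arXiv:1408.5034.

\bibitem{Akh} M. Akhavan-Malayeri, \emph{Commutator length of solvable groups satisfying max-n}, Bull. Korean Math. Soc. \textbf{43} (2006), 805--812.

\bibitem{BGSVW} V. G. Bardakov, K. Gongopadhyay, M. Singh, A. Vesnin and J. Wu, \emph{Some problems on knots, braids, and automorphism groups}, arXiv:1501.05424.

\bibitem{Fox} R. H. Fox, \emph{Free differential calculus. I. Derivation in the free group ring}, Ann. of Math. (2) \textbf{57} (1953), 547--560.

\bibitem{Har} B. Hartley, \emph{Subgroups of finite index in profinite groups}, Math. Z. \textbf{168} (1979), 71--76.

\bibitem{Kou} E. I. Khukhro and V. D. Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{NS} N. Nikolov and D. Segal, \emph{On finitely generated profinite groups, I: strong completeness and uniform bounds}, Ann. of Math. (2) \textbf{165} (2007), 171--238.

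\bibitem{Rhe} A. H. Rhemtulla, \emph{Commutators of certain finitely generated soluble groups}, Canad. J. Math. \textbf{21} (1969), 1160--1164.

\bibitem{Rob} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, New York, 1996.

\bibitem{Seg1} D. Segal, \emph{Closed subgroups of profinite groups}, Proc. London Math. Soc. (3) \textbf{81} (2000), 29--54.

\bibitem{Seg2} D. Segal, \emph{Words: notes on verbal width in groups}, London Math. Soc. Lecture Note Ser. \textbf{361}, Cambridge University Press, Cambridge, 2009.

\end{thebibliography}

\end{document}
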